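\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[The Menger property and $D$-spaces without games]{The Menger property and $D$-spaces without games:\\ a short proof of a theorem of Repov\v{s} and Zdomskyy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Repov\v{s} and Zdomskyy, extending Aurichi's theorem that Menger spaces are $D$-spaces, proved that every space with the properties $D_\omega$ and $E^*_\omega$ is a $D$-space. Their proof rests on Hurewicz's theorem on the Menger game. We give a short proof from the definitions. It applies the covering property once, to an explicit sequence of covers, and then makes a greedy selection. We also include self-contained proofs of the three results stated in the abstract of their paper.
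\end{abstract}

\maketitle

\section{Introduction}

A \emph{neighbourhood assignment} on a space $X$ gives each $x\in X$ an open set $N(x)\ni x$. For $A\subseteq X$ write $N(A)=\bigcup_{x\in A}N(x)$. The space $X$
\begin{itemize}
\item is a \emph{$D$-space} if for every $N$ there is a closed discrete set $D$ with $N(D)=X$;
\item has property $D_\omega$ if for every $N$ there are closed discrete sets $B_0,B_1,\dots$ with $\bigcup_kN(B_k)=X$;
\item has property $E^*_\omega$ if for every sequence $\mathcal U_0,\mathcal U_1,\dots$ of countable open covers there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that $\bigcup_n\mathcal V_n$ covers $X$;
\item is \emph{Menger} if it is Lindel\"of and has property $E^*_\omega$.
\end{itemize}

\begin{theorem}[Repov\v{s}--Zdomskyy {\cite[Theorem 2.1]{RZ}}]\label{main}
Every space with the properties $D_\omega$ and $E^*_\omega$ is a $D$-space.
\end{theorem}

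A Lindel\"of $T_1$ space has $D_\omega$, witnessed by singletons. So Theorem~\ref{main} contains Aurichi's theorem \cite{Au} that Menger $T_1$ spaces are $D$-spaces. It is also the main step in showing that, consistently, all subparacompact spaces of size $\omega_1$ are $D$-spaces, and that, consistently, all productively Lindel\"of spaces are $D$-spaces \cite{RZ}.

\subsection*{Previous proofs}
The proof in \cite{RZ} follows Aurichi's. It turns $N$ into a strategy for the first player in the Menger game with countable covers. It then quotes Hurewicz's theorem that, under $E^*_\omega$, no such strategy is winning (\cite{Hu}; see \cite[Theorem 13]{Sch}). The quoted theorem carries the difficulty. Its simplest published proof known to us is due to Szewczak and Tsaban \cite{ST}, and the recent treatment \cite{Me} follows their argument. They first normalize the strategy to a tree of increasing covers. They then prove, by induction on the levels of the tree, that the intersections of cofinite subfamilies of each level form an open cover. Finally they apply the covering property and extract a branch.

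For regular Menger spaces there is a second route. Bonanzinga, Giacopello and Szewczak \cite{BGS} observe that in this case Aurichi's theorem follows from Curtis's theorem that regular Menger spaces are totally paracompact. Their simplified proof of Curtis's theorem again uses Hurewicz's theorem.

\subsection*{What is new}
Our contribution is the proof of Theorem~\ref{main} in Section~\ref{proof}. It removes Hurewicz's theorem from the argument and quotes nothing in its place. The whole proof is about as long as the reduction to that theorem in \cite{RZ}. It has no strategy, no tree of covers and no infinite intersections, and it needs no separation axiom.

As in \cite{Au,RZ}, we obtain a closed discrete set by choosing new points outside the neighbourhoods of old ones. In those proofs, each new choice must avoid \emph{all} neighbourhoods chosen earlier. The $n$th cover then depends on the selections from the earlier covers, which is why a game appears. But local finiteness only requires each chosen neighbourhood to be avoided \emph{eventually}. We therefore list the candidate neighbourhoods in advance, and at stage $n$ we avoid only those chosen ones that are among the first $n$ on the list. A single cover, also fixed in advance, handles all the possibilities at stage $n$.

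Section~\ref{appl} proves the three results in the abstract of \cite{RZ}, so that none of them depends on a lemma of that paper. None of the statements in this note is new.

\section{Proof of Theorem~\ref{main}}\label{proof}

A set is closed and discrete exactly when all its subsets are closed. Hence the union of a locally finite family of closed discrete sets is closed and discrete.

Let $X$ have $D_\omega$ and $E^*_\omega$, and fix a neighbourhood assignment $N$.

\medskip
\noindent\textbf{Step 1: the candidates.}
Every closed $F\subseteq X$ has a countable family $\mathcal B(F)$ of closed discrete subsets with $F\subseteq\bigcup_{B\in\mathcal B(F)}N(B)$. To see this, change $N(x)$ to $X\setminus F$ for $x\notin F$, apply $D_\omega$, and intersect the resulting sets with $F$.

Start with the family $\{\emptyset\}$ and repeat the following operation $\omega$ times: for each finite subfamily $\mathcal S$, add all members of $\mathcal B\bigl(X\setminus N(\bigcup\mathcal S)\bigr)$. The result is a countable family $\{A_j:j\in\omega\}$ of closed discrete sets that is closed under this operation. Put $U_j=N(A_j)$, and say that $i$ \emph{blocks} $j$ if $U_i\cap A_j\neq\emptyset$.

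\medskip
\noindent\textbf{Step 2: the covers.}
For $n,j\in\omega$ define the open set
\[
W_{n,j}=U_j\cap\bigcap\{U_i: i<n\text{ and $i$ blocks $j$}\},
\]
where an empty intersection is $X$. For each $n$, the sets $W_{n,j}$ ($j\in\omega$) cover $X$. Indeed, given $x\in X$, let
\[
F=X\setminus\bigcup\{U_i:i<n\text{ and }x\notin U_i\}.
\]
Then $x\in F$, so Step 1 gives $j$ with $A_j\subseteq F$ and $x\in U_j$. If $i<n$ blocks $j$, then $U_i$ meets $F$, and so $x\in U_i$. Thus $x\in W_{n,j}$.

By $E^*_\omega$ there are finite sets $J_n\subseteq\omega$ such that $X=\bigcup_{n}\bigcup_{j\in J_n}W_{n,j}$.

\medskip
\noindent\textbf{Step 3: the greedy selection.}
Define finite sets by $I_0=\emptyset$ and
\[
I_{n+1}=I_n\cup\{j\in J_n:\text{no $i\in I_n$ with $i<n$ blocks $j$}\},
\]
and let $I=\bigcup_nI_n$.

\emph{The sets $U_i$, $i\in I$, cover $X$.} Given $x$, take $n$ and $j\in J_n$ with $x\in W_{n,j}$. If $j\in I$, we are done, since $W_{n,j}\subseteq U_j$. Otherwise some $i\in I_n$ with $i<n$ blocks $j$, and then $W_{n,j}\subseteq U_i$.

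\emph{Each $U_i$, $i\in I$, meets $A_j$ for only finitely many $j\in I$.} Take $m>i$ with $i\in I_m$. No index added at a stage $n\geq m$ is blocked by $i$. So $U_i\cap A_j=\emptyset$ for all $j\in I\setminus I_m$.

Hence the family $(A_j)_{j\in I}$ is locally finite. Its union $D$ is closed and discrete, and $N(D)=\bigcup_{i\in I}U_i=X$. \qed

\section{The three results announced by Repov\v{s} and Zdomskyy}\label{appl}

In this section spaces are regular and $T_1$.

\subsection*{Subparacompact spaces}
A space is \emph{subparacompact} if every open cover is refined by a $\sigma$-locally finite closed cover. The cardinal $\mathfrak d$ is the least size of a family in $\omega^\omega$ such that every $g\in\omega^\omega$ is eventually dominated by a member of the family. The inequality $\omega_1<\mathfrak d$ is consistent with ZFC; it holds in the Cohen model \cite{Bl}.

\begin{corollary}[{\cite{RZ}}]\label{sub}
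If $X$ is subparacompact, $|X|<\mathfrak d$, and $X$ is a union of $\omega_1$ Lindel\"of subspaces, then $X$ is a $D$-space. In particular, if $\omega_1<\mathfrak d$, then every subparacompact space of size $\omega_1$ is a $D$-space.
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem~\ref{main}, as in \cite{RZ}.

Given open covers $\{V_{n,k}:k\in\omega\}$, $n\in\omega$, let $f_x(n)=\min\{k:x\in V_{n,k}\}$. Since $|X|<\mathfrak d$, there is $g\in\omega^\omega$ such that every $x$ has $f_x(n)<g(n)$ for some $n$. The sets $V_{n,k}$ with $k<g(n)$ cover $X$. This proves $E^*_\omega$.

Let $X=\bigcup_{\alpha<\omega_1}L_\alpha$ with each $L_\alpha$ Lindel\"of, and let $N$ be a neighbourhood assignment. Recursively choose a countable subset $C_\alpha$ of the Lindel\"of set $L_\alpha\setminus\bigcup_{\beta<\alpha}N(C_\beta)$ such that $N(C_\alpha)$ contains that set. Put $C=\bigcup_\alpha C_\alpha$. Then $N(C)=X$. For $x\in C_\alpha$, the set $N(x)\cap C\subseteq\bigcup_{\beta\leq\alpha}C_\beta$ is countable.

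Refine $\{N(x):x\in C\}$ by a cover $\bigcup_n\mathcal F_n$ with each $\mathcal F_n$ locally finite. For each member $F$ that meets $C$, write $F\cap C=\{c_{F,m}:m\in\omega\}$. For fixed $n$ and $m$, the set $\{c_{F,m}:F\in\mathcal F_n,\ F\cap C\neq\emptyset\}$ is a locally finite union of singletons, so it is closed and discrete. These countably many sets have union $C$. This proves $D_\omega$.
\end{proof}

As reported in \cite{RZ}, this consistency result was found independently by H.~Zhang and W.-X.~Shi. A recent preprint of Tsaban \cite{Ts} shows that a set-theoretic hypothesis is needed: under CH it constructs a regular Lindel\"of space of size $\omega_1$ that is not a $D$-space.

\subsection*{Productively Lindel\"of spaces}
A space is \emph{productively Lindel\"of} if its product with every Lindel\"of space is Lindel\"of. A \emph{Michael space} is a Lindel\"of space $Y$ such that $\omega^\omega\times Y$ is not Lindel\"of. The proof of the next result in \cite{RZ} quotes from \cite{Zd} the existence of a compact-valued upper semicontinuous map onto $\omega^\omega$. We use the same idea, but write down a closed relation instead.

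\begin{corollary}[{\cite{RZ}}]
If there is a Michael space, then every productively Lindel\"of space is Menger, and hence is a $D$-space.
\end{corollary}

\begin{proof}
Suppose that $X$ is productively Lindel\"of but not Menger. Then $X$ is Lindel\"of, so $E^*_\omega$ fails. Taking finite unions, we obtain open covers $V_{n,0}\subseteq V_{n,1}\subseteq\cdots$ ($n\in\omega$) such that $\bigcup_nV_{n,f(n)}\neq X$ for every $f\in\omega^\omega$. Put $V_{n,\omega}=X$, let $K$ be the compact space $(\omega+1)^\omega$, and let
\[
R=\{(x,f)\in X\times K: x\notin V_{n,f(n)}\text{ for all }n\}.
\]
The set $R$ is closed, since its complement is $\bigcup_{n,k\in\omega}V_{n,k}\times\{f:f(n)\geq k\}$. Its projection to $K$ is exactly $\omega^\omega$.

Let $Y$ be any Lindel\"of space. Since $X\times Y$ is Lindel\"of and $K$ is compact, $X\times K\times Y$ is Lindel\"of. So is its closed subspace $R\times Y$, and so is the continuous image $\omega^\omega\times Y$ of that subspace. Thus there is no Michael space. The last assertion follows from Theorem~\ref{main}.
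\end{proof}

\subsection*{Locally $D$-spaces}
The third result does not depend on Theorem~\ref{main}, and we include it only for completeness. The argument is that of \cite{RZ}, with the sum theorems used there (see \cite{BW}) written out. A space is \emph{locally $D$} if every point has a neighbourhood that is a $D$-space.

\begin{proposition}[{\cite{RZ}}]
If $X$ is locally $D$ and has a $\sigma$-locally finite cover by Lindel\"of subspaces, then $X$ is a $D$-space.
\end{proposition}

\begin{proof}
Closed subspaces of $D$-spaces are $D$-spaces, by the argument that opens Step~1. So, by regularity, every point has a closed neighbourhood that is a $D$-space. Let $\bigcup_n\mathcal L_n$ be the given cover, with each $\mathcal L_n$ locally finite. Each member $L$ is covered by countably many closed $D$-subspaces $H_{L,m}$ ($m\in\omega$) of $X$. For each pair $(n,m)$, the family $\{\overline L\cap H_{L,m}:L\in\mathcal L_n\}$ is locally finite. Arrange these families in an $\omega$-sequence, well-order each, and concatenate. This gives a cover $(Z_\alpha)_{\alpha<\lambda}$ by closed $D$-subspaces such that $(Z_\beta)_{\beta\leq\alpha}$ is locally finite for every $\alpha<\lambda$.

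Given $N$, recursively choose a closed discrete subset $E_\alpha$ of the closed $D$-subspace $Z_\alpha\setminus\bigcup_{\beta<\alpha}N(E_\beta)$ such that $N(E_\alpha)$ contains that subspace. The open sets $N(E_\alpha)$ cover $X$. Each $N(E_\alpha)$ misses all $E_\beta$ with $\beta>\alpha$, and $(E_\beta)_{\beta\leq\alpha}$ is locally finite. Hence $(E_\alpha)_{\alpha<\lambda}$ is locally finite. Its union $D$ is closed and discrete, and $N(D)=X$.
\end{proof}

\end{document}
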